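\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bs}{\boldsymbol}
\newcommand{\ba}{{\bs a}}
\newcommand{\be}{{\bs e}}
\newcommand{\bu}{{\bs u}}
\newcommand{\bv}{{\bs v}}
\newcommand{\bw}{{\bs w}}
\newcommand{\bx}{{\bs x}}
\newcommand{\by}{{\bs y}}
\newcommand{\bz}{{\bs z}}
\newcommand{\bA}{{\bs A}}
\newcommand{\bB}{{\bs B}}
\newcommand{\bC}{{\bs C}}
\newcommand{\bE}{{\bs E}}
\newcommand{\bF}{{\bs F}}
\newcommand{\bG}{{\bs G}}
\newcommand{\bR}{{\bs R}}
\newcommand{\bV}{{\bs V}}
\newcommand{\bW}{{\bs W}}
\newcommand{\bX}{{\bs X}}
\newcommand{\bY}{{\bs Y}}
\newcommand{\bla}{{\bs \lambda}}
\newcommand{\bpi}{{\bs \pi}}
\newcommand{\bP}{{\bs{\mathcal P}}}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sg}{\mathsf g}
\newcommand{\sff}{\mathsf f}
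\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\JJ}{\mathbb J}
\newcommand{\KK}{\mathbb K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\tb}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Hamiltonian Electromagnetic Particle-In-Cell Methods\\ that Conserve Energy, Momentum and Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

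\begin{document}

\maketitle

\begin{abstract}
In this article we construct particle-in-cell discretizations of the Vlasov--Maxwell equations that have a Poisson structure and conserve the energy, the total momentum and the Gauss laws simultaneously. On a periodic domain the construction applies to every discrete de Rham sequence with commuting projections, including unstructured meshes and compactly supported particles. It consists of translating the mesh rigidly with the plasma. We prove that this motion is necessary: on a fixed mesh, whatever the force and the field equations, the three conservation laws can only hold if the charge deposition is a trigonometric polynomial of the particle position. We also give a Poisson integrator, an implicit integrator that keeps all three conservation laws for every time step, and an error estimate that is uniform in the number of particles.
\end{abstract}

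\section{Introduction}

Particle-in-cell (PIC) schemes are traditionally divided into those that conserve momentum and those that conserve energy \cite{BL}. The second family goes back to the variational algorithm of Lewis \cite{Lewis}. It has grown into a class of geometric methods in which the fields belong to a discrete de Rham sequence \cite{Squire,Xiao,GEMPIC}, and a general form of these methods was given by Campos Pinto, Kormann and Sonnendr\"ucker \cite{CKS}. Their main theorem states that any commuting projections, combined with any admissible particle shape, lead to a semi-discrete Poisson system. This system conserves the energy and the Gauss laws, but in general not the momentum. A second scheme of \cite{CKS}, realized on uniform tensor-product grids, conserves a discrete momentum and gives up both the energy and the Poisson structure.

The only electromagnetic particle methods known to us that have all these properties are the gridless Fourier methods \cite{ES,CAKS}, where every particle is coupled to every mode. Fast transforms reduce their cost by approximating this coupling \cite{Mitchell}. For one-dimensional electrostatic variational schemes, Evstatiev and Shadwick \cite{ES} traced the conservation of momentum to a translation invariance of the basis, which Fourier modes possess. Brackbill \cite[Sec.~6]{Brackbill} singled out the design of an algorithm with both invariants as the main unresolved question. More recent works extend the Poisson structure to dual grids \cite{KSdual}, or combine the Gauss law with an exact or a modified energy \cite{CCG,FCH}.

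In this article we show that, in the setting of \cite{CKS} on a periodic domain, none of these properties has to be given up. If the mesh is translated with a weighted mean of the particle velocities, one obtains a Poisson system that conserves the Gauss laws, the energy and the physical momentum $\sum_p m_p\bV_p+\int\bE_h\times\bB_h$ (Theorem~\ref{th:main}). The finite element spaces and the deposition operators are unchanged. It is natural to ask for the same result on a fixed mesh, and we prove that it is false for every local charge deposition. In fact the three conservation laws are compatible if and only if the weights that define the mesh velocity add up to one (Theorem~\ref{th:sharp}). This obstruction assumes neither a variational principle nor a particular form of the force or of the field equations. The momentum law that we obtain is global: we do not claim a local balance law, and we do not report numerical experiments.

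Several ingredients have a history. For electrostatic mesh forces in molecular dynamics, Skeel, Hardy and Phillips \cite{SHP} reconciled energy and momentum by subtracting the net force with mass weights, which amounts to constraining the center of mass. We use the same constraint. In the electromagnetic case the fields carry momentum, so that the Maxwell solver and the bracket must be modified as well. Grids moving at a prescribed constant velocity were used against the numerical Cherenkov instability in \cite{Lehe}, and dynamical coordinate maps were used to retain Noether charges of lattice field theories in \cite{RHN}. Our bracket is of Dirac type \cite{Dirac}, and the elimination of the center of mass is close to the transformation of Lee, Low and Pines \cite{LLP}.

The article is organized as follows. In Section~\ref{sec:var} we derive the scheme from a discrete action principle and state its conservation properties. In Section~\ref{sec:sharp} we prove that the mesh has to move. Section~\ref{sec:poisson} establishes the Poisson structure and describes two time discretizations, and Section~\ref{sec:conv} contains the error estimate. In Section~\ref{sec:gen} we extend the construction to other field solvers, to relativistic particles and to the angular momentum in axisymmetric domains.

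\section{Variational particle-field discretization on a moving mesh}\label{sec:var}

\subsection{Commuting diagrams and coupling fields}

We work on $\Omega=(\RR/L\mathbb Z)^3$, with the speed of light equal to one, and we write $\sprod\cdot\cdot$ and $\|\cdot\|$ for the product and the norm of $L^2(\Omega)$. The plasma consists of $N$ particles with masses $m_p>0$ and charges $q_p$. The charges are not all zero and satisfy $\sum_pq_p=0$. We set $M=\sum_pm_p$. The fields belong to a finite-dimensional subcomplex
\[
V_h^0\xrightarrow{\ \grad\ }V_h^1\xrightarrow{\ \curl\ }V_h^2\xrightarrow{\ \Div\ }V_h^3
\]
of the periodic de Rham complex, and $Q^\ell$ denotes the $L^2$ projection on $V_h^\ell$. The weak operators $\grad_w:V_h^3\to V_h^2$, $\curl_w:V_h^2\to V_h^1$ and $\Div_w:V_h^1\to V_h^0$ are the adjoints of $-\Div$, $\curl$ and $-\grad$. Given a shape function $S$ we write $S_\by=S(\cdot-\by)$.

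\begin{assumption}\label{as}
We are given linear operators $\Pi^\ell:V^\ell\to V_h^\ell$, defined on translation invariant spaces, and a shape function $S$, such that:
\begin{itemize}
\item[(i)] $\Pi^1\grad=\grad\Pi^0$, $\Pi^2\curl=\curl\Pi^1$ and $\Pi^3\Div=\Div\Pi^2$;
\item[(ii)] $S\in V^0\cap V^3$, and $\bv S\in V^1\cap V^2$ for all $\bv\in\RR^3$;
\item[(iii)] $\Pi^1(\bv S_\by)$, $\Pi^2(\bv S_\by)$ and $\Pi^3S_\by$ are $C^1$ functions of $\by$ that may be differentiated under $\Pi^\ell$.
\end{itemize}
\end{assumption}

Items (i) and (ii) are the hypotheses of \cite[Th.~1]{CKS}, and (iii) is the differentiability used there to verify the Jacobi identity. For $\phi\in V_h^3$, $\bF\in V_h^2$ and $\bC\in V_h^1$, the fields seen by a particle are defined by
\[
\phi^S(\by)=\sprod{\phi}{\Pi^3S_\by},\qquad
\bF^S(\by)\cdot\bv=\sprod{\bF}{\Pi^2(\bv S_\by)},\qquad
\bC^S(\by)\cdot\bv=\sprod{\bC}{\Pi^1(\bv S_\by)}.
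\]
Since $\Div(\bv S)=\bv\cdot\grad S$ and $\curl(\bv S)=\grad S\times\bv$, Assumption~\ref{as} gives the continuity equation
\begin{equation}\label{cont}
(\bv\cdot\partial_\by)\,\Pi^3S_\by=-\Div\Pi^2(\bv S_\by)
\end{equation}
and the relations
\begin{equation}\label{dual}
\grad\phi^S=(\grad_w\phi)^S,\qquad \curl\bF^S=(\curl_w\bF)^S,\qquad
\Div\bC^S(\by)=\sprod{\Div_w\bC}{\Pi^0S_\by}.
\end{equation}

\subsection{The scheme on a fixed mesh}

We denote by $\sY=(\bY_p)_p\in\Omega^N$ the particle positions relative to the mesh. The velocities $\sV=(\bV_p)_p$ and the fields form a vector $\sU=(\sV,\bE_h,\bB_h)$ of $\cX=\RR^{3N}\times V_h^2\times V_h^1$, which we equip with the product
\[
(\sU,\sU')=\sum_pm_p\bV_p\cdot\bV_p'+\sprod{\bE_h}{\bE_h'}+\sprod{\bB_h}{\bB_h'}
\]
and the associated norm $\tb\cdot$. The symbol $\nabla$ stands for the gradient in $\sU$ with respect to this product, so that $(\nabla F)_p=m_p^{-1}\partial_{\bV_p}F$. The energy and the momentum are
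\begin{equation}\label{HP}
\cH=\tfrac12\tb{\sU}^2,\qquad
\bP=\sum_pm_p\bV_p+\int_\Omega\bE_h\times\bB_h,
\end{equation}
and the Gauss laws read
\begin{equation}\label{gauss}
\Div\bE_h=\sum_pq_p\Pi^3S_{\bY_p},\qquad \Div_w\bB_h=0.
\end{equation}
Let $\JJ=\JJ(\sY,\bB_h)$ be the operator on $\cX$ given by
\begin{equation}\label{J}
\JJ\begin{pmatrix}\sW\\ \bF\\ \bC\end{pmatrix}=
\begin{pmatrix}
\big(\frac{q_p}{m_p}\big(\bF^S(\bY_p)+\bW_p\times\bB_h^S(\bY_p)\big)\big)_p\\[2pt]
\curl\bC-\sum_pq_p\Pi^2(\bW_pS_{\bY_p})\\[2pt]
-\curl_w\bF
\end{pmatrix}.
\end{equation}
It is skew-adjoint by the definitions of $\bF^S$ and $\curl_w$. The variational scheme of \cite{CKS} is $\dot\sY=\sV$, $\dot\sU=\JJ\sU$, and its bracket is
\begin{equation}\label{br0}
\{F,G\}_0=\sum_p\big(\partial_{\bY_p}F\cdot(\nabla G)_p-\partial_{\bY_p}G\cdot(\nabla F)_p\big)+(\nabla F,\JJ\nabla G).
\end{equation}
We consider it on the phase space $\cZ=\{(\sY,\sU):\Div_w\bB_h=0\}$. On $\cZ$ a derivative in $\bB_h$ is defined up to an element of $\grad V_h^0$, which does not affect \eqref{br0}.

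\subsection{Discrete action principle}

We now give the mesh a displacement $\ba(t)\in\Omega$, with velocity $\bu=\dot\ba$. The physical positions and fields are
\begin{equation}\label{lab}
\bX_p=\bY_p+\ba,\qquad \bE_h(t,\bx-\ba),\qquad \bB_h(t,\bx-\ba),
\end{equation}
and $\bV_p$ remains the velocity in the laboratory. In particular \eqref{HP} is the energy and the momentum of the physical state. We fix real weights with
\begin{equation}\label{weights}
\sum_pc_p=1,
\end{equation}
and we tie the mesh to the plasma by keeping $\sum_pc_p\bY_p$ constant, the trajectories being lifted to $\RR^3$. For $c_p=m_p/M$ the mesh follows the center of mass.

In the coordinates of the mesh the continuous electric field is $-\partial_t\bA-\grad\phi-\bu\times\bB$, where $\phi$ stands for the scalar potential minus $\bu\cdot\bA$. For discrete potentials $\bA_h\in V_h^2$ and $\phi_h\in V_h^3$ we therefore set
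\begin{equation}\label{pot}
\bB_h=\curl_w\bA_h,\qquad \bE_h=-\dot\bA_h-\grad_w\phi_h-Q^2(\dot\ba\times\bB_h).
\end{equation}
With a multiplier $\bla(t)\in\RR^3$ for the constraint, we discretize Low's Lagrangian \cite{Low} by
\begin{multline*}
\cL_h=\sum_p\Big(m_p\bV_p\cdot(\dot\bY_p+\dot\ba)-\frac{m_p}2|\bV_p|^2
+q_p\bA_h^S(\bY_p)\cdot\dot\bY_p-q_p\phi_h^S(\bY_p)\Big)\\
+\tfrac12\|\bE_h\|^2-\tfrac12\|\bB_h\|^2-\bla\cdot\sum_pc_p(\bY_p-\bY_p^0).
\end{multline*}
The Euler--Lagrange equations involve the fields
\begin{equation}\label{Eu}
\bE_h^\bu=\bE_h+Q^2(\bu\times\bB_h),\qquad \bB_h^\bu=\bB_h-Q^1(\bu\times\bE_h).
\end{equation}
Varying $\bV_p$ and $\bla$ gives $\dot\bY_p=\bV_p-\bu$ and $\bu=\sum_pc_p\bV_p$. Varying $\bY_p$ and using \eqref{dual} gives
\[
m_p\dot\bV_p=q_p\big((-\dot\bA_h-\grad_w\phi_h)^S+\dot\bY_p\times\bB_h^S\big)(\bY_p)-c_p\bla,
\]
where $-\dot\bA_h-\grad_w\phi_h=\bE_h^\bu$. For the vector potential we find
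\[
\frac{\delta\cL_h}{\delta\dot\bA_h}=-\bE_h,\qquad
\frac{\delta\cL_h}{\delta\bA_h}=\sum_pq_p\Pi^2(\dot\bY_pS_{\bY_p})-\curl\bB_h^\bu,
\]
which yields an Amp\`ere equation. Varying $\phi_h$ gives the electric Gauss law, while the Faraday equation and the magnetic Gauss law follow from \eqref{pot}. Finally $\ba$ is a cyclic variable with $\partial\cL_h/\partial\dot\ba=\bP$. Its equation is $\dot\bP=0$, and this determines $\bla$.

\subsection{The variational equations}

The resulting scheme no longer involves the potentials. The mesh and the particles obey
\begin{equation}\label{push}
\left\{\begin{aligned}
&\dot\ba=\bu=\sum_pc_p\bV_p,\qquad \dot\bY_p=\bV_p-\bu,\\
&m_p\dot\bV_p=\bs f_p-c_p\bla,\qquad
\bs f_p=q_p\big((\bE_h^\bu)^S(\bY_p)+(\bV_p-\bu)\times\bB_h^S(\bY_p)\big),
\end{aligned}\right.
\end{equation}
the fields obey
\begin{equation}\label{solve}
\dot\bE_h=\curl\bB_h^\bu-\sum_pq_p\Pi^2\big((\bV_p-\bu)S_{\bY_p}\big),\qquad
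\dot\bB_h=-\curl_w\bE_h^\bu,
\end{equation}
and the multiplier is
\begin{equation}\label{lambda}
\bla=\sum_p\bs f_p+\int_\Omega\big(\dot\bE_h\times\bB_h+\bE_h\times\dot\bB_h\big).
\end{equation}
Since \eqref{solve} does not contain $\bla$, this is an explicit system of ordinary differential equations. Compared with the fixed mesh, it requires the two projections in \eqref{Eu} and the global sums $\bu$ and $\bla$.

A compact form will be useful. For $\bw\in\RR^3$ we have
\[
\nabla(\bw\cdot\bP)(\sU)=((\bw)_p,0,0)+\KK_\bw\sU,\qquad
\KK_\bw\sU:=\big(0,\,Q^2(\bB_h\times\bw),\,Q^1(\bw\times\bE_h)\big),
\]
where $\KK_\bw$ is self-adjoint with norm at most $|\bw|$. We set
\begin{equation}\label{g}
\sg_\bw(\sU):=\nabla(\cH-\bw\cdot\bP)(\sU)=\big((\bV_p-\bw)_p,\,\bE_h^\bw,\,\bB_h^\bw\big).
\end{equation}
Then the equations for $\sU$ read $\dot\sU=\sff(\JJ,\sU)$, where
\begin{equation}\label{f}
\sff(\JJ,\sU):=\JJ\sg_\bu(\sU)-\Big(\Big(\frac{c_p}{m_p}\bla\Big)_p,0,0\Big),\qquad
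\lambda_\alpha=\big(\nabla\cP_\alpha(\sU),\JJ\sg_\bu(\sU)\big),
\end{equation}
and $\bu=\sum_pc_p\bV_p$.

\subsection{Poisson bracket and semi-discrete conservation properties}

For a function $F$ on $\cZ\times\Omega$, where the last variable is $\ba$, let $DF=\sum_p(c_p/m_p)\partial_{\bV_p}F\in\RR^3$. We define
\begin{equation}\label{br}
\{F,G\}=\{F-\bv\cdot\bP,\,G-\bw\cdot\bP\}_0\Big|_{\bv=DF,\ \bw=DG}
+\partial_\ba F\cdot DG-\partial_\ba G\cdot DF,
\end{equation}
where $\bv$ and $\bw$ are treated as constants in $\{\cdot,\cdot\}_0$ and substituted afterwards.

\begin{theorem}\label{th:main}
Let Assumption~\ref{as} hold and let the weights satisfy \eqref{weights}. Then \eqref{br} is a Poisson bracket on $\cZ\times\Omega$, and \eqref{push}--\eqref{lambda} is the Poisson system $\dot F=\{F,\cH\}$. The momentum generates the translations of the physical state \eqref{lab}, that is,
\[
\{F,\cP_\alpha\}=\partial F/\partial a_\alpha\qquad\text{for all }F\text{ and }\alpha=1,2,3,
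\]
and the components of $\Div\bE_h-\sum_pq_p\Pi^3S_{\bY_p}$ are Casimirs. The solutions are global in time and conserve the energy $\cH$, the momentum $\bP$ and the Gauss laws \eqref{gauss}.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. The conservation of $\cH$ and $\bP$ also has a direct explanation, which we record in a form suited to time discretization.

\begin{lemma}\label{lem:orth}
For every skew-adjoint operator $\JJ$ on $\cX$ and every $\sU\in\cX$, the vector $\sff(\JJ,\sU)$ is orthogonal to $\sU$ and to $\nabla\cP_\alpha(\sU)$, $\alpha=1,2,3$.
\end{lemma}

\begin{proof}
By \eqref{weights} we have $(\nabla\cP_\alpha,\sff)=\lambda_\alpha-\sum_pc_p\lambda_\alpha=0$. Since $\sU=\sg_\bu+\nabla(\bu\cdot\bP)$, it follows that
\[
(\sU,\sff)=(\sg_\bu,\sff)=(\sg_\bu,\JJ\sg_\bu)-\sum_pc_p(\bV_p-\bu)\cdot\bla=0.\qedhere
\]
\end{proof}

On a fixed mesh a cold drifting beam is heated by aliasing instabilities even when the energy is conserved exactly \cite{BC}. The two invariants together exclude this for a plasma whose particles share a common drift.

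\begin{corollary}\label{cor:heat}
For every $\bw$ with $|\bw|<1$, the solutions of \eqref{push}--\eqref{lambda} satisfy at all times
\begin{multline*}
\sum_pm_p|\bV_p-\bw|^2+(1-|\bw|)\big(\|\bE_h\|^2+\|\bB_h\|^2\big)\\
\le\sum_pm_p|\bV_p^0-\bw|^2+(1+|\bw|)\big(\|\bE_h^0\|^2+\|\bB_h^0\|^2\big),
\end{multline*}
where the superscript $0$ denotes the initial data.
\end{corollary}

\begin{proof}
The quantity
\[
2\cH-2\bw\cdot\bP+M|\bw|^2=\sum_pm_p|\bV_p-\bw|^2+\|\bE_h\|^2+\|\bB_h\|^2-2\bw\cdot\int_\Omega\bE_h\times\bB_h
\]
is conserved, and its last term is at most $|\bw|(\|\bE_h\|^2+\|\bB_h\|^2)$ in absolute value.
\end{proof}

\section{Necessity of the mesh motion}\label{sec:sharp}

In this section the weights in $\bu=\sum_pc_p\bV_p$ are arbitrary real numbers, so that a fixed mesh corresponds to $c_p=0$. We keep the energy $\cH$ and denote by $\cG\subset\cZ$ the set of states that satisfy \eqref{gauss}. The force and the field equations are left unspecified, and so is the momentum of the fields.

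\begin{definition}\label{def:mom}
A discrete momentum along $\be_\alpha$ is a function $P=\sum_pm_pV_{p,\alpha}+\Phi(\sY,\bE_h,\bB_h)$, where $\Phi$ is any real function of class $C^1$.
\end{definition}

This includes $\cP_\alpha$ and the discrete momentum of \cite[Th.~3]{CKS}.

\begin{theorem}\label{th:sharp}
Let Assumption~\ref{as} hold, and suppose that $\by\mapsto\Pi^3S_\by$ is not a trigonometric polynomial in $y_\alpha$. The following properties are equivalent.
\begin{itemize}
\item[(i)] There is a discrete momentum $P$ along $\be_\alpha$ such that every state of $\cG$ is the starting point of a differentiable curve in $\cG$ along which $\dot\bY_p=\bV_p-\bu$, and $\cH$ and $P$ are constant.
\item[(ii)] $\sum_pc_p=1$.
\end{itemize}
In particular, no scheme on a fixed mesh with this charge deposition conserves the Gauss laws, the energy and a discrete momentum along $\be_\alpha$ for all initial data in $\cG$.
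\end{theorem}

\begin{remark}[local depositions]
The hypothesis holds as soon as some degree of freedom of $\Pi^3S_\by$ vanishes for $y_\alpha$ in an interval without vanishing identically. For the spline and Fourier solvers of \cite[Sec.~6]{CKS} one may take a cell integral of $S_\by$, provided that $\int S=1$ and that the widths of the cell and of the support of $S$ add up to less than $L$. The hypothesis cannot be dropped, as the gridless Fourier method shows.
\end{remark}

\begin{proof}
Theorem~\ref{th:main} shows that (ii) implies (i). We now assume (i) with $\theta:=\sum_pc_p\ne1$, and we prove that the deposition is a trigonometric polynomial in $y_\alpha$.

We first choose coordinates on $\cG$. By \eqref{cont}, $\Pi^3(S_\by-S_0)$ belongs to $\Div V_h^2$. Let $\bR(\by)\in V_h^2$ be its preimage orthogonal to $\ker\Div$. This is a $C^1$ function of $\by$ with $\bR(0)=0$. Since the plasma is neutral, the electric Gauss law means that
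\[
\bE_h=\sum_pq_p\bR(\bY_p)+\bE_T\qquad\text{with }\Div\bE_T=0.
\]
Thus $\cG$ has the coordinates $(\sY,\sV,\zeta)$, where $\zeta=(\bE_T,\bB_h)$ ranges over a finite-dimensional space, and
\[
\cH=\sum_p\frac{m_p}2|\bV_p|^2+\cE(\sY)+\tfrac12\|\zeta\|^2,\qquad
\cE(\sY):=\tfrac12\Big\|\sum_pq_p\bR(\bY_p)\Big\|^2 .
\]
In these coordinates $\Phi$ is a $C^1$ function of $(\sY,\zeta)$.

Fix $\sY$, and let $w\ne0$ be so small that $|w\Phi(\sY,\zeta)|<1/4$ for $\|\zeta\|\le1$. The function $\frac12\|\zeta\|^2-w\Phi(\sY,\zeta)$ is smaller than $1/4$ at the origin and larger than $1/4$ on the unit sphere. It therefore has a critical point $\zeta_w$ in the open unit ball. At the state with positions $\sY$, velocities $\bV_p=w\be_\alpha$ and fields $\zeta_w$, the derivatives of $\cH-wP$ with respect to $\sV$ and $\zeta$ vanish. The curve that starts from this state has $\dot\bY_p=(1-\theta)w\be_\alpha$, hence
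\[
0=\ddt(\cH-wP)=(1-\theta)\,w\sum_p\frac{\partial(\cE-w\Phi)}{\partial Y_{p,\alpha}}(\sY,\zeta_w).
\]
We divide by $(1-\theta)w$ and let $w\to0$. The derivatives of $\Phi$ are bounded on the unit ball, so we obtain
\begin{equation}\label{inv}
\sum_p\frac{\partial\cE}{\partial Y_{p,\alpha}}(\sY)=0\qquad\text{for all }\sY.
\end{equation}
This means that $\cE$ is invariant when all the particles are translated along $\be_\alpha$.

At least two particles are charged. Taking a difference of $\cE$ in each of their positions, we see that
\[
\sprod{\bR(\by)-\bR(\by')}{\bR(\bz)-\bR(\bz')}
\]
is invariant when the four points are translated by $s\be_\alpha$. With $\by'=s\be_\alpha$ and $\bz'=0$ this gives
\[
\sprod{\bR(\by+s\be_\alpha)}{\bR(\bz)}=\sprod{\bR(s\be_\alpha)}{\bR(\bz)}
+\sprod{\bR(\by)}{\bR(\bz-s\be_\alpha)-\bR(-s\be_\alpha)}.
\]
Let $\mathcal W$ be the complex span of the constants and of the functions $\by\mapsto\sprod{\bR(\by)}{\bR(\bz)}$, $\bz\in\Omega$. This space has finite dimension, and we have just seen that it is invariant under the translations along $\be_\alpha$. It is then stable under the projection on each Fourier mode in $y_\alpha$, since that projection is a weighted average of translations. Distinct modes are linearly independent, so only finitely many of them occur in $\mathcal W$. The coordinates of $\bR(\by)$ in an orthonormal basis of the span of the $\bR(\bz)$ belong to $\mathcal W$. Hence $\bR(\by)$ and $\Pi^3S_\by=\Pi^3S_0+\Div\bR(\by)$ are trigonometric polynomials in $y_\alpha$.
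\end{proof}

\begin{remark}[other PIC schemes]
The proof that (i) implies (ii) only uses that the field energy is a positive definite quadratic form without $\bE$--$\bB$ cross term, and that the difference of two deposited charges is a discrete divergence. It therefore covers the Yee scheme. It is also enough that the deposition be Lipschitz and $C^1$ outside a closed null set, as for cloud-in-cell weights. Indeed \eqref{inv} then holds almost everywhere, which implies the invariance of the Lipschitz function $\cE$.
\end{remark}

\section{The semi-discrete scheme as a Poisson system}\label{sec:poisson}

\subsection{A reduction lemma}

We obtain \eqref{br} by Poisson reduction of a product bracket. The argument is stated in general terms because it will be used again in Section~\ref{sec:gen}.

\begin{lemma}\label{lem:red}
Let $(\cZ,\{\cdot,\cdot\}_0)$ be a Poisson manifold, let $(\tau_s)_{s\in\RR^r}$ be a smooth action of $\RR^r$ by Poisson maps, and let $\bP:\cZ\to\RR^r$ be a smooth function such that $\bP\circ\tau_s=\bP+s$. Let $\mathbb T$ be a torus of dimension $r$. For functions of $(Z,\ba)\in\cZ\times\mathbb T$, set $DF=\partial_s(F\circ\tau_s)|_{s=0}$ and define $\{\cdot,\cdot\}$ by \eqref{br}. Then $\{\cdot,\cdot\}$ is a Poisson bracket, and
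\[
\Psi(Z,\ba,\bpi)=\big(\tau_{\bpi-\bP(Z)}Z,\ \ba\big)
\]
is a Poisson map from $\cZ\times\mathbb T\times\RR^r$, equipped with
\begin{equation}\label{br1}
\{F,G\}_1=\{F,G\}_0+\partial_\ba F\cdot\partial_\bpi G-\partial_\ba G\cdot\partial_\bpi F,
\end{equation}
onto $\cZ\times\mathbb T$. Moreover $\{F,\cP_\alpha\}=\partial F/\partial a_\alpha$, and every $\tau$-invariant Casimir of $\{\cdot,\cdot\}_0$ is a Casimir of $\{\cdot,\cdot\}$.
\end{lemma}

\begin{proof}
The bracket \eqref{br1} is a product of Poisson brackets. We let $\tau_s$ act on the variable $Z$ alone, which preserves \eqref{br1}. Since $\bP\circ\tau_s=\bP+s$, we have $\Psi\circ\tau_s=\Psi$. Both sides of the identity
\begin{equation}\label{pmap}
\{F\circ\Psi,G\circ\Psi\}_1=\{F,G\}\circ\Psi
\end{equation}
are therefore $\tau$-invariant. Every orbit meets the set where $\bpi=\bP(Z)$, so it suffices to verify \eqref{pmap} there. On this set $\Psi(Z,\ba,\bpi)=(Z,\ba)$, and the chain rule gives
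\[
\mathrm d_Z(F\circ\Psi)=\mathrm d_ZF-DF\cdot\mathrm d\bP,\qquad
\partial_\bpi(F\circ\Psi)=DF,\qquad \partial_\ba(F\circ\Psi)=\partial_\ba F.
\]
Inserting these expressions in \eqref{br1} yields \eqref{br}, which proves \eqref{pmap}. Applying \eqref{pmap} twice we get
\[
\{\{F,G\},K\}\circ\Psi=\{\{F\circ\Psi,G\circ\Psi\}_1,K\circ\Psi\}_1.
\]
Since $\Psi$ is onto, the Jacobi identity for $\{\cdot,\cdot\}$ follows from that for $\{\cdot,\cdot\}_1$. The last two claims follow from \eqref{pmap}, because $\bP\circ\Psi=\bpi$, and $C\circ\Psi=C$ for a $\tau$-invariant function $C$ on $\cZ$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof}

The bracket \eqref{br0} is a Poisson bracket on $\cZ$ by \cite[Th.~1]{CKS}. We recall the verification, which only needs to be done on coordinate functions. Let $\mu_p(\bv)=m_p\bV_p\cdot\bv$ and $\epsilon(\bF)=\sprod{\bE_h}{\bF}$. The only brackets of coordinates that are not constant are
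\[
\{\mu_p(\bv),\mu_p(\bw)\}_0=q_p\bB_h^S(\bY_p)\cdot(\bv\times\bw),\qquad
\{\mu_p(\bv),\epsilon(\bF)\}_0=q_p\bF^S(\bY_p)\cdot\bv .
\]
They depend on $\bY_p$ and $\bB_h$ alone, so that two kinds of triples remain. For $\mu_p(\be_1),\mu_p(\be_2),\mu_p(\be_3)$ the cyclic sum of double brackets is $q_p\Div\bB_h^S(\bY_p)$. For $\mu_p(\bv),\mu_p(\bw),\epsilon(\bF)$ it is
\[
q_p\big(\curl\bF^S-(\curl_w\bF)^S\big)(\bY_p)\cdot(\bv\times\bw).
\]
Both vanish on $\cZ$ by \eqref{dual}. Moreover, a Hamiltonian vector field of \eqref{br0} satisfies $\dot\bY_p=\bW_p$ and $\dot\bE_h=\curl\bC-\sum_pq_p\Pi^2(\bW_pS_{\bY_p})$ for some $\sW$ and $\bC$. By \eqref{cont} it leaves $\Div\bE_h-\sum_pq_p\Pi^3S_{\bY_p}$ unchanged, so the components of this residual are Casimirs of \eqref{br0}.

For $s\in\RR^3$ let $\tau_s$ replace each $\bV_p$ by $\bV_p+(c_p/m_p)s$. The coefficients of \eqref{br0} do not depend on $\sV$, hence $\tau_s$ is a Poisson map. It leaves the Gauss residual invariant, and $\bP\circ\tau_s=\bP+s$ by \eqref{weights}. Lemma~\ref{lem:red} with $\mathbb T=\Omega$ then proves all the claims about the bracket.

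To identify the equations of motion we note that $D\cH=\bu$. By \eqref{g} and \eqref{f}, we have $\{\bP,\cH-\bw\cdot\bP\}_0=\bla$ at $\bw=\bu$. Thus \eqref{br} gives
\[
\{F,\cH\}=\sum_p\partial_{\bY_p}F\cdot(\bV_p-\bu)+(\nabla F,\JJ\sg_\bu)-DF\cdot\bla+\partial_\ba F\cdot\bu,
\]
which is the derivative of $F$ along \eqref{push}--\eqref{lambda}. The energy is conserved by antisymmetry, and the momentum because $\{\cH,\cP_\alpha\}=\partial\cH/\partial a_\alpha=0$. The magnetic Gauss law is conserved because $\Div_w\curl_w=0$. Finally the vector field is $C^1$ and the level sets of $\cH$ are compact, so the solutions are global. \qed

\subsection{Propagation in time}

We give two integrators. The first one averages the coupling along straight segments, as in the energy- and charge-conserving schemes of \cite{CCB,KSenergy}. Let $\bar\sU=(\bar\sV,\bar\bE_h,\bar\bB_h)=\frac12(\sU^n+\sU^{n+1})$ and $\bar\bu=\sum_pc_p\bar\bV_p$. One step reads
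\begin{equation}\label{imp}
\left\{\begin{aligned}
&\ba^{n+1}=\ba^n+\Delta t\,\bar\bu,\qquad \bY_p^{n+1}=\bY_p(1),\qquad
\bY_p(\sigma):=\bY_p^n+\sigma\Delta t\,(\bar\bV_p-\bar\bu),\\
&\sU^{n+1}=\sU^n+\Delta t\,\sff(\bar\JJ,\bar\sU),\qquad
\bar\JJ:=\int_0^1\JJ(\sY(\sigma),\bar\bB_h)\dd\sigma .
\end{aligned}\right.
\end{equation}

The second one is a Hamiltonian splitting in the manner of \cite{He,Xiao,GEMPIC}, for which we take $c_p=m_p/M$. Let $\bs\Phi=\int_\Omega\bE_h\times\bB_h$ and $\bV_{\!c}=\sum_pc_p\bV_p$. The map $\Psi$ adds the same vector to all the velocities, so as to make the momentum equal to $\bpi$. Therefore
\begin{equation}\label{split}
\cH\circ\Psi=\tfrac12\|\bE_h\|^2+\tfrac12\|\bB_h\|^2
+\sum_{\alpha=1}^3\sum_p\frac{m_p}2(V_{p,\alpha}-V_{c,\alpha})^2
+\sum_{\alpha=1}^3\frac{(\pi_\alpha-\Phi_\alpha)^2}{2M}.
\end{equation}
For the bracket \eqref{br1}, these eight terms (one for each $\alpha$ in the last two sums) have the following flows. The variables that are not mentioned stay constant.
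\begin{itemize}
\item For the electric energy, $m_p\dot\bV_p=q_p\bE_h^S(\bY_p)$ and $\dot\bB_h=-\curl_w\bE_h$.
\item For the magnetic energy, $\dot\bE_h=\curl\bB_h$.
\item For a kinetic term, with $\bW_p=(V_{p,\alpha}-V_{c,\alpha})\be_\alpha$,
\[
\dot\bY_p=\bW_p,\qquad m_p\dot\bV_p=q_p\bW_p\times\bB_h^S(\bY_p),\qquad
\dot\bE_h=-\sum_pq_p\Pi^2(\bW_pS_{\bY_p}).
\]
The force is orthogonal to $\be_\alpha$, so $\bW_p$ is constant and the flow is given by line integrals.
\item For a term of the last sum, with $\bw=M^{-1}(\pi_\alpha-\Phi_\alpha)\be_\alpha$, we have $\dot\ba=\bw$ and
\[
\dot\bE_h=-\curl Q^1(\bw\times\bE_h),\quad \dot\bB_h=-\curl_wQ^2(\bw\times\bB_h),\quad
m_p\dot\bV_p=q_p\big(Q^2(\bw\times\bB_h)\big)^S(\bY_p).
\]
Here $\bw$ is constant because this flow conserves its own Hamiltonian. The fields thus solve linear equations with constant coefficients, in which the particles do not appear. On uniform tensor-product grids these equations are block circulant and can be solved by FFT.
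\end{itemize}
A splitting step sets $\bpi=\bP(Z^n)$, applies any composition of these flows, for instance the Strang composition, and ends with $\Psi$.

\begin{theorem}\label{th:time}
Under the conditions of Theorem~\ref{th:main}, the following statements hold.
\begin{itemize}
\item[(i)] For every state and every $\Delta t>0$, the system \eqref{imp} has a solution. It is unique if $\Delta t$ is below a threshold that depends only on the discretization and on the energy. Every solution conserves $\cH$, $\bP$ and the Gauss laws, and thus satisfies the bound of Corollary~\ref{cor:heat}.
\item[(ii)] For $c_p=m_p/M$, a splitting step is a Poisson map for \eqref{br}. It conserves $\bP$ and the Gauss laws.
\end{itemize}
\end{theorem}

\begin{proof}
The operator $\bar\JJ$ is skew-adjoint. Since $\cH$ and $\bP$ are polynomials of degree two in $\sU$, their increments are $\Delta t(\bar\sU,\sff)$ and $\Delta t(\nabla\cP_\alpha(\bar\sU),\sff)$, which vanish by Lemma~\ref{lem:orth}. By \eqref{cont},
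\[
\Div(\bE_h^{n+1}-\bE_h^n)=\sum_pq_p\int_0^1\frac{\mathrm d}{\mathrm d\sigma}\Pi^3S_{\bY_p(\sigma)}\dd\sigma
=\sum_pq_p\Pi^3\big(S_{\bY_p^{n+1}}-S_{\bY_p^n}\big),
\]
and $\bB_h^{n+1}-\bB_h^n$ is in the range of $\curl_w$. This gives the Gauss laws.

Solving \eqref{imp} amounts to finding a zero of the continuous map
\[
\Theta(\bar\sU)=\bar\sU-\sU^n-\tfrac{\Delta t}2\,\sff(\bar\JJ,\bar\sU)
\]
on $\cX$. By Lemma~\ref{lem:orth} we have $(\Theta(\bar\sU),\bar\sU)=\tb{\bar\sU}^2-(\sU^n,\bar\sU)$, which is positive when $\tb{\bar\sU}>\tb{\sU^n}$. Brouwer's theorem then provides a zero, and all the zeros lie in the ball of radius $\tb{\sU^n}$. On this ball $\bar\sU\mapsto\sff(\bar\JJ,\bar\sU)$ is Lipschitz, uniformly in $\sY^n$ and in $\Delta t\le1$. The zero is therefore unique for small $\Delta t$.

For (ii), each term of \eqref{split} has the form $G\circ\Psi$, where $G$ is the corresponding term of
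\[
\cH=\tfrac12\|\bE_h\|^2+\tfrac12\|\bB_h\|^2+\sum_\alpha\sum_p\frac{m_p}2(V_{p,\alpha}-V_{c,\alpha})^2+\sum_\alpha\frac M2V_{c,\alpha}^2 .
\]
Since $\Psi$ is a Poisson map, it sends the flow of $G\circ\Psi$ to the flow of $G$. A splitting step is thus a composition of Hamiltonian flows of \eqref{br}, and such flows are Poisson maps that conserve the Casimirs \cite[Ch.~VII]{HLW}. They conserve $\bP$ because no $G$ depends on $\ba$.
\end{proof}

\section{Convergence}\label{sec:conv}

We now verify that the mesh motion and the force $-c_p\bla$ do not spoil the accuracy. We keep the shape $S$ fixed, take $c_p=m_p/M$, and compare the scheme with the particle model in which the fields are not discretized,
\begin{equation}\label{exact}
\left\{\begin{aligned}
&\dot\bX_p^*=\bV_p^*,\qquad m_p\dot\bV_p^*=q_p\int_\Omega(\bE+\bV_p^*\times\bB)S_{\bX_p^*},\\
&\partial_t\bE=\curl\bB-\sum_pq_p\bV_p^*S_{\bX_p^*},\qquad \partial_t\bB=-\curl\bE,\\
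&\Div\bE=\sum_pq_pS_{\bX_p^*},\qquad \Div\bB=0.
\end{aligned}\right.
\end{equation}
This model conserves its momentum, by the usual identity for the Maxwell stress tensor. We assume that for some $s\ge1$ and $\varepsilon_h\le1$ we have $H^s(\Omega)^3\subset V^1\cap V^2$ and
\begin{equation}\label{approx}
\|\bG-\Pi^\ell\bG\|\le\varepsilon_h\|\bG\|_{H^s},\qquad \ell=1,2 .
\end{equation}
The same bound then holds for $Q^\ell$.

\begin{theorem}\label{th:conv}
Let Assumption~\ref{as} and \eqref{approx} hold, with $S\in H^{s+1}$. Consider a solution of \eqref{exact} with $\bE,\bB\in C^0([0,T];H^{s+1})\cap C^1([0,T];H^s)$, whose center of mass has a velocity $\bu^*=\sum_pc_p\bV_p^*$ such that $|\bu^*|\le1-\delta$ for some $\delta>0$. Start \eqref{push}--\eqref{lambda} from $\ba=0$, $\bY_p=\bX_p^*$, $\bV_p=\bV_p^*$, $\bE_h=\Pi^2\bE$ and $\bB_h=Q^1\bB$. Then on $[0,T]$,
\[
\Big(\sum_pm_p\big(|\bX_p-\bX_p^*|^2+|\bV_p-\bV_p^*|^2\big)\Big)^{1/2}
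+\|\bE_h(\cdot-\ba)-\bE\|+\|\bB_h(\cdot-\ba)-\bB\|\le C\varepsilon_h .
\]
The constant $C$ depends only on $T$, $s$, $\delta$, $M$, $\max_p|q_p|/m_p$, $\max_{p,t}|\bV_p^*|$ and the above norms of $S$, $\bE$ and $\bB$. It does not depend otherwise on $N$ or on the mesh.
\end{theorem}

\begin{proof}
We use a relative energy argument \cite{Dafermos}, based on $\cH-\bu^*\cdot\bP$. Positions are lifted to $\RR^3$, and $\tb\cdot$ and $\bP$ are extended to square integrable fields.

We first write the exact solution in its own moving frame. Let $\ba^*=\int_0^t\bu^*$, $\bY_p^*=\bX_p^*-\ba^*$, $\bE^*=\bE(t,\cdot+\ba^*)$, $\bB^*=\bB(t,\cdot+\ba^*)$ and $\sU^*=(\sV^*,\bE^*,\bB^*)$. Set
\[
\bW_p^*=\bV_p^*-\bu^*,\qquad \bF^*=\bE^*+\bu^*\times\bB^*,\qquad \bC^*=\bB^*-\bu^*\times\bE^* .
\]
The identity $\curl(\bu^*\times\bG)=\bu^*\Div\bG-(\bu^*\cdot\grad)\bG$ and the Gauss laws turn \eqref{exact} into
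\begin{equation}\label{exact2}
\begin{gathered}
m_p\dot\bV_p^*=q_p\int_\Omega(\bF^*+\bW_p^*\times\bB^*)S_{\bY_p^*},\\
\partial_t\bE^*=\curl\bC^*-\sum_pq_p\bW_p^*S_{\bY_p^*},\qquad \partial_t\bB^*=-\curl\bF^* .
\end{gathered}
\end{equation}
In particular $|\dot\bu^*|+\tb{\dot\sU^*}\le C$.

Next we build a discrete comparison state. Let $\tilde\sg=(\sW^*,Q^2\bF^*,\Pi^1\bC^*)$ and $\sU^\circ=(\sV^*,Q^2\bE^*,Q^1\bB^*)$. The difference $\mathsf d=\tilde\sg-\sg_{\bu^*}(\sU^\circ)$ is
\[
\mathsf d=\Big(0,\ Q^2\big(\bu^*\times(\bB^*-Q^1\bB^*)\big),\
(\Pi^1-Q^1)\bC^*-Q^1\big(\bu^*\times(\bE^*-Q^2\bE^*)\big)\Big),
\]
so that $\tb{\mathsf d}+\tb{\dot{\mathsf d}}\le C\varepsilon_h$. The operator $I-\KK_{\bu^*}$ has an inverse of norm at most $1/\delta$, and we define $\tilde\sU=\sU^\circ+(I-\KK_{\bu^*})^{-1}\mathsf d$. This state has the velocities $\sV^*$, and it satisfies
\begin{equation}\label{tilde}
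\sg_{\bu^*}(\tilde\sU)=\tilde\sg,\qquad
\tb{\tilde\sU-\sU^*}+\tb{\dot{\tilde\sU}-\dot\sU^*}\le C\varepsilon_h,\qquad
\Big|\ddt\bP(\tilde\sU)\Big|\le C\varepsilon_h,
\end{equation}
where the last bound holds because $\bP(\sU^*)$ is constant.

Let $\eta=\sU-\tilde\sU$, $\bw=\bu-\bu^*$, $\sg=\sg_\bu(\sU)$ and $\beta^2=\sum_pm_p|\bY_p-\bY_p^*|^2$. We have $|\bw|\le M^{-1/2}\tb\eta$ and
\begin{equation}\label{diff}
(I-\KK_{\bu^*})\eta=\sg_{\bu^*}(\sU)-\tilde\sg=\sg-\tilde\sg+\nabla(\bw\cdot\bP)(\tilde\sU)+\KK_\bw\eta .
\end{equation}
Since $\tb\sU$ is conserved, $\tb\eta$ is bounded, and \eqref{diff} gives $\tb{\sg-\tilde\sg}\le C\tb\eta$. The relative energy $\cR=\frac12((I-\KK_{\bu^*})\eta,\eta)$ lies between $\frac\delta2\tb\eta^2$ and $\tb\eta^2$.

To compute $\dot\cR$, we write $\JJ=\JJ(\sY,\bB_h)$. Lemma~\ref{lem:orth} gives $(\sg_{\bu^*}(\sU),\dot\sU)=0$. The multiplier does not contribute to $(\tilde\sg,\dot\sU)$, because $\sum_pc_p\bW_p^*=0$. Hence
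\[
\big((I-\KK_{\bu^*})\eta,\dot\sU\big)=-(\tilde\sg,\JJ\sg)=(\sg-\tilde\sg,\JJ\tilde\sg).
\]
Using the last expression in \eqref{diff} for the product with $\dot{\tilde\sU}$, we arrive at
\begin{equation}\label{Rdot}
\dot\cR=(\sg-\tilde\sg,\JJ\tilde\sg-\dot{\tilde\sU})-\bw\cdot\ddt\bP(\tilde\sU)
-(\KK_\bw\eta,\dot{\tilde\sU})-\tfrac12(\KK_{\dot\bu^*}\eta,\eta).
\end{equation}

It remains to compare $\JJ\tilde\sg$ with $\dot\sU^*$. By \eqref{exact2} and the commuting diagram, the magnetic and electric components of $\JJ\tilde\sg$ are
\[
-\curl_wQ^2\bF^*=Q^1\partial_t\bB^*\qquad\text{and}\qquad
\Pi^2\partial_t\bE^*-\sum_pq_p\Pi^2\big(\bW_p^*(S_{\bY_p}-S_{\bY_p^*})\big).
\]
They differ from $\partial_t\bB^*$ and $\partial_t\bE^*$ by at most $C(\varepsilon_h+\beta)$. Indeed we have $\|\Pi^2\bG\|\le2\|\bG\|_{H^s}$, $\|S_\by-S_\bz\|_{H^s}\le C|\by-\bz|$ and $\sum_p|q_p||\bY_p-\bY_p^*|\le C\beta$. For the velocities, take $\bG_h\in V_h^\ell$ with $\ell=1,2$ and $\bG\in L^2$. Writing
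\[
\sprod{\bG_h}{\Pi^\ell(\bv S_\by)}-\sprod{\bG}{\bv S_\bz}
=\sprod{\bG_h-\bG}{\Pi^\ell(\bv S_\by)}+\sprod{\bG}{\Pi^\ell(\bv S_\by)-\bv S_\bz}
\]
we find
\[
\Big|\bG_h^S(\by)-\int_\Omega\bG S_\bz\Big|\le C\big(\|\bG_h-\bG\|+\|\bG\|(\varepsilon_h+|\by-\bz|)\big).
\]
Applied to the pairs $(Q^2\bF^*,\bF^*)$ and $(\bB_h,\bB^*)$, this gives $|(\JJ\tilde\sg)_p-\dot\bV_p^*|\le C(\varepsilon_h+\tb\eta+|\bY_p-\bY_p^*|)$. Together with \eqref{tilde} we obtain
\[
\tb{\JJ\tilde\sg-\dot{\tilde\sU}}\le C(\varepsilon_h+\tb\eta+\beta).
\]

Since $\ddt(\bY_p-\bY_p^*)=(\sg-\tilde\sg)_p$, we also have $\ddt\beta^2\le C\beta\tb\eta$. Thus \eqref{Rdot} yields
\[
\ddt(\cR+\beta^2)\le C(\cR+\beta^2+\varepsilon_h^2).
\]
Initially $\cR\le C\varepsilon_h^2$ and $\beta=0$, so Gronwall's lemma gives $\tb\eta+\beta\le C\varepsilon_h$. Finally $|\ba-\ba^*|\le\int_0^t|\bw|\le C\varepsilon_h$, and the estimate in the laboratory frame follows from the $H^1$ regularity of $\bE$ and $\bB$.
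\end{proof}

\section{Generalizations}\label{sec:gen}

\subsection{The strong Faraday model and background charges}

The proofs of Theorems~\ref{th:main}--\ref{th:time} use the discrete spaces only through the relations \eqref{cont}--\eqref{dual}, the adjointness of the strong and weak operators, and the complex property. They therefore apply to the strong Faraday model, where $\bE_h\in V_h^1$ and $\bB_h\in V_h^2$. As in \cite[Sec.~5]{CKS}, one exchanges the strong and weak operators and takes $L^2$ projections for the $\Pi^\ell$. This covers the GEMPIC method \cite{GEMPIC} with point particles when the splines are $C^1$.

Since the Gauss residual is a Casimir, Theorems~\ref{th:main} and \ref{th:time} also hold for a non-neutral set of particles with a neutralizing background in \eqref{gauss}. The background is then carried by the mesh.

\subsection{Relativistic particles}

Let $m_p\bV_p$ now denote the relativistic momentum, and set $\gamma_p=(1+|\bV_p|^2)^{1/2}$. We keep $\bP$ and the bracket \eqref{br}, and we replace the kinetic energy by $\sum_pm_p(\gamma_p-1)$. The new Hamiltonian is still independent of $\ba$ and has compact level sets. Hence Theorem~\ref{th:main} holds with the same proof, with $\bu=\sum_pc_p\bV_p/\gamma_p$ and with $\bV_p/\gamma_p-\bu$ in place of $\bV_p-\bu$ in \eqref{push}--\eqref{solve}.

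For $|\bw|<1$ let $\gamma_\bw=(1-|\bw|^2)^{-1/2}$. Then $\gamma_p'=\gamma_\bw(\gamma_p-\bw\cdot\bV_p)\ge1$ is the Lorentz factor of the particle in the frame of velocity $\bw$. The conserved quantity $\cH-\bw\cdot\bP$ equals, up to a constant,
\[
\frac1{\gamma_\bw}\sum_pm_p(\gamma_p'-1)+\tfrac12\|\bE_h\|^2+\tfrac12\|\bB_h\|^2-\bw\cdot\int_\Omega\bE_h\times\bB_h .
\]
As in Corollary~\ref{cor:heat}, it controls the fields and the thermal energy for all times. On any mesh, a cold plasma drifting at the velocity $\bw$ is therefore stable in these quantities, which excludes the numerical Cherenkov instability at the semi-discrete level.

\subsection{Axisymmetric domains}

Finally, let $\Omega\subset\RR^3$ be bounded and invariant under the rotations about $\be_3$, and let $\varphi$ be the toroidal angle. We consider a discrete complex on $\Omega$, whose mesh need not be symmetric. We assume that its coupling fields are $C^1$ and satisfy \eqref{cont}--\eqref{dual} on an open set $O\subset\Omega$ that avoids the axis. Then \eqref{br0} is a Poisson bracket for particles in $O$, by the verification in Section~\ref{sec:proof}. We set
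\[
\cP=\sum_pm_p\bV_p\cdot(\be_3\times\bY_p)+\int_\Omega(\be_3\times\by)\cdot(\bE_h\times\bB_h)\dd\by,\qquad
\tau_s:\bV_p\mapsto\bV_p+s\frac{c_p}{m_p}\grad\varphi(\bY_p).
\]
The maps $\tau_s$ form the flow of the local Hamiltonian $-\sum_pc_p\varphi(\bY_p)$, so they are Poisson maps. They leave the Gauss residual invariant, and $\cP\circ\tau_s=\cP+s$ because $(\be_3\times\by)\cdot\grad\varphi=1$.

Lemma~\ref{lem:red} with $r=1$ then gives a Poisson system in which the mesh rotates by an angle $a$, with $\dot a=\sum_pc_p\bV_p\cdot\grad\varphi(\bY_p)$. The physical state is obtained by rotating the positions, the velocities and the fields by this angle, which changes neither $\cH$ nor $\cP$. As long as the particles remain in $O$, this system conserves the energy, the Gauss laws and the toroidal angular momentum.

\end{document}
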